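# Clustering in Arbitrary Noise with the Optimal Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cluster in a regular graph is a vertex set that induces an expander and has outer conductance at most $\epsilon$. Given two vertices, one of which lies in a cluster $S$, how quickly can we tell whether the other does too, if the rest of the graph is arbitrary? Kapralov and Kochetkova asked for time $|S|^{1/2+\epsilon^{\Omega(1)}}$ with $\epsilon^{\Omega(1)}|S|$ misclassified vertices, and achieved time $|S|^{1/2+\widetilde O(1/\log(1/\epsilon))}$.

We answer their question and determine the exponent. For constant inner conductance, the complexity of misclassifying at most $\delta|S|$ vertices is $|S|^{1/2+\Theta(\epsilon/\delta)}$. Our algorithm uses no preprocessing, does not know $|S|$, and its running time is independent of the size and degree of the graph.

The main technical contribution is a test for the vertices that trap random walks. It removes traps of all sizes in two rounds and leaves almost all of the cluster intact.

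## 1 Introduction

Clustering oracles decide cluster membership after reading a small part of a graph. Most known oracles assume that the whole graph splits into clusters of comparable size [CPS15, GKLMS21, KKW26]. It is natural to ask that an oracle work for any one good cluster, whatever surrounds it.

Throughout, $G=(V,E)$ is $d$-regular, and a query returns the $i$-th neighbor of a given vertex.

**Definition 1 (Cluster).** A nonempty set $S\subseteq V$ is a *$(\varphi,\epsilon)$-cluster* if $|E(S,V\setminus S)|\le\epsilon d|S|$, and $|E(A,S\setminus A)|\ge\varphi d|A|$ for every $A\subseteq S$ with $|A|\le|S|/2$.

Kapralov and Kochetkova [KK26] posed the following *pair classifier problem*, for constant $\varphi$.

> Given $u\in S$ and $v\in V$, can one decide whether $v\in S$ in time about $|S|^{1/2+\epsilon^{\Omega(1)}}$, misclassifying only $\epsilon^{\Omega(1)}|S|$ vertices, with no assumption on $V\setminus S$?

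We show that the answer is yes.

**Main challenges and comparison to the work of Kapralov and Kochetkova.** When $\epsilon$ is a constant, a walk long enough to mix in $S$ almost always leaves $S$. Outside, it can be caught in sets of any size, and collisions in these sets swamp the collisions in $S$.

The algorithm of [KK26] erases such vertices one size scale at a time, using a polynomial filter and trees of walks. It runs in expected time
$$(\epsilon\varphi)^{-O(1)}\,|S|^{\frac12+O\left(\frac{\log\log(\varphi^2/\epsilon)}{\log(\varphi^2/\epsilon)}\right)}.$$
It misclassifies an $O((\epsilon/\varphi^2)^{1/50})$ fraction of each cluster, and in total an $O((\epsilon/\varphi^2)^{1/1000})$ fraction of the number of clustered vertices. We also erase vertices and search over increasing scales, as they do. Our erasure rule is different, and its recursion has depth two.

**Our results.** We state the algorithm in the model of [KK26], which allows any number of clusters of any sizes.

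**Theorem 1.** *There are a constant $C$ and a randomized algorithm that takes $d$ and $\varphi,\epsilon,\delta\in(0,1)$ with $\epsilon\le\delta\varphi^2/C$ and has the following guarantee. For every family $\mathcal S$ of disjoint $(\varphi,\epsilon)$-clusters of $G$ there is a set $X\subseteq V$ with*
$$|X\cap S|\le\delta|S|\quad(S\in\mathcal S),\qquad |X|\le\delta\sum_{S\in\mathcal S}|S|.$$
*Given $u,v\notin X$, at least one of which lies in a member of $\mathcal S$, the algorithm decides with probability at least $0.9$ whether they lie in the same member. Its expected running time is*
$$s^{\,1/2+O(\epsilon/(\delta\varphi^2))}\cdot\varphi^{-2}\left(\log(2s)/\delta\right)^{O(1)},$$
*where $s$ is the size of the smallest member of $\mathcal S$ containing $u$ or $v$.*

Taking $\delta=\sqrt\epsilon/\varphi$ answers the question above. At the per-cluster error of [KK26], our exponent is $1/2+O((\epsilon/\varphi^2)^{49/50})$. The logarithmic factors can be exchanged for $\epsilon^{-O(1)}$, since $\log(2s)=O(s^\epsilon/\epsilon)$.

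The ratio $\epsilon/\delta$ in the exponent is necessary.

**Theorem 2.** *There are constants $d,\varphi,c>0$ such that for all $0<\epsilon\le\delta\le c$, every algorithm with the correctness guarantee of Theorem 1 makes at least $s^{1/2+c\epsilon/\delta}$ queries in expectation on some instances with one cluster of arbitrarily large size $s$.*

Our absolute constants are very large, and we make no optimality claim about the dependence on $\varphi$.

**Other related work.** Earlier noise-tolerant algorithms [KPS13, Pen20] allow only limited noise and lose a logarithmic factor in conductance. Peng and Shen [PS26] test for the existence of a large induced expander. Local partitioning [ACL06] takes time at least the size of its output.

We use several known ideas:

- Representing slow eigenvectors by combinations of walk distributions from a few sampled vertices, evaluated through collisions, is due to Gluch et al. [GKLMS21].
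- Protecting a cluster by locally cleaning each cut appears in [LNNT16], and our closure and pruning arguments are of the kind used in [SW19].
- Lemma 2(a) is a version of the bound on spectral radius by degeneracy [Hay06].
- Gaussian threshold sets in an embedding are used in [LRTV12].
- The lower bound adapts the noisy parity construction of [CKKMP18], which gives $n^{1/2+\Omega(\epsilon)}$ for detecting a balanced cut. Its analysis uses information percolation (see [PW20]).

## 2 Preliminaries

Let $P$ be the lazy random walk matrix of $G$, and put
$$m=\lceil24/\varphi^2\rceil,\qquad Q=P^m,\qquad \eta=\epsilon m.$$
The matrix $Q$ is symmetric, stochastic and positive semidefinite. A *step* means a step of $Q$, and costs at most $m$ queries.

For a matrix $M$ we write $M(A,A')$ for the sum of its entries in $A\times A'$. We obtain $Q_W$ by zeroing the rows and columns of $Q$ outside $W$. The *energy* of $h:V\to\mathbb R$ is
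$$\mathcal E(h)=h^T(I-Q)h=\sum_{\{x,y\}}Q(x,y)(h(x)-h(y))^2\le\|h\|^2.$$
For sets we have $\mathcal E(1_T)\le\mathcal E(1_{T'})+|T\triangle T'|$. Norms are Euclidean or operator norms, and $\|\cdot\|_F$ is the Frobenius norm. Arithmetic has unit cost.

We assume that $\delta$ is below a small absolute constant and that $\eta\le\delta/4$. We prove Theorem 1 with $O(\delta)$ in place of $\delta$, which suffices after rescaling. The letter $S$ denotes a cluster, and $s=|S|$.

**Scales.** A *scale* $k$ is a power of 4. It *matches* $S$ if $k\le s\le10k$. With $C_0$ a large absolute constant, put
$$R=\sqrt k,\qquad \tau=12(1+\log_4k),\qquad L=\left\lceil C_0(\tau/\delta)\,e^{C_0\eta\tau/\delta}\right\rceil.$$
A computation is *cheap* if it takes time $m\sqrt k\,L^{O(1)}$. A computation consisting of $L^{O(1)}$ cheap ones is again cheap.

**Oracles.** We define sets and functions by randomized subroutines. Each argument gets independent coins, and its value is stored when first computed. Each subroutine has a specification, which it meets with high probability given the oracles it calls.

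In the analysis, all values are drawn in advance in the order of definition. Any value violating its specification is replaced by a valid one. Since few values are ever evaluated, logarithmically many repetitions make the real and idealized executions agree with high probability. Specifically, in stage $i$ and scale $k$ of the final algorithm we make them differ with probability at most $L^{-3}(i+1)^{-2}$. These probabilities sum to less than $\delta$. All running time bounds for a single stage hold in the worst case.

**Fact 1.** *Let $p,p'$ be sub-probability vectors with entries at most $\alpha$. Take $R$ independent samples from each, where a sample may be void, and let $Z$ count the colliding pairs. Then $\mathbb EZ=k\langle p,p'\rangle$ and $\operatorname{Var}Z\le(1+2R\alpha)\mathbb EZ$.*

Indeed, only pairs sharing a sample are correlated, so $\operatorname{Var}Z\le\mathbb EZ+R^3\sum_xp(x)p'(x)(p(x)+p'(x))$.

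## 3 Technical overview

**Cores.** The core of $T$ is its largest subset in which every vertex sends at least $1/4$ of its transition probability back into the subset. Walks leave a set with empty core quickly. On the other hand, if $T$ contains little of $S$, then $r$ rounds of peeling shrink $T\cap S$ by a factor $4^r$, apart from one small set $B$ that is independent of $T$. Peeling can be simulated locally at cost $2^{O(r)}$.

**Removing traps.** For each possible endpoint $z$, order the vertices by their estimated probability of reaching $z$. Say that $z$ traps $x$ if $x$ lies in the core of the vertices ranked at least as high as $x$. The untrapped vertices have empty core, for any order. Hence the paths that make a transition probability large must visit trapped vertices.

We erase $x$ if its own endpoint traps it with probability above $L^{-O(1)}$. With $r=O(\log L)$, this erases almost nothing in $S\setminus B$. No case distinction on the size of a trap is needed.

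**Finding the cluster.** Once traps are erased, $1_S$ is close to a linear combination of $L^{O(1)}$ collision counts. To find the combination, we repeatedly delete the core of a random cap in this embedding. With constant probability a deletion spares $S$ and reduces the effective dimension by a constant factor. After $O(\log L)$ deletions the dimension is constant, and we guess. We then select among the guesses using the given vertex.

## 4 Properties of clusters

Let $P_S$ be the walk on $S$ in which every exit is replaced by a self-loop. By Cheeger's inequality its spectral gap is at least $\varphi^2/4$. Thus all nontrivial eigenvalues of $P_S^m$ lie in $[0,e^{-6}]$.

Let $Q_0=(P|_{S\times S})^m$, and let $b(x)=1-Q_0(x,S)$. Entrywise, $Q_0\le Q$ and $Q_0\le P_S^m$.

**Lemma 1.**

(a) *$\mathcal E(1_S)\le\sum_{x\in S}b(x)\le\eta s$.*

(b) *If $A\subseteq S$ and $|A|\le s/100$, then at most $|A|/4$ vertices $x\in S$ have $Q_0(x,A)\ge1/50$.*

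(c) *For every $T\subseteq V$, $\mathcal E(1_T)\ge|T\cap S|\,|S\setminus T|/(2s)-\eta s$.*

*Proof.* Part (a) is a union bound over the time of the first exit. For (b), $P_S^m1_A$ differs from the constant $|A|/s$ by a vector of squared norm at most $e^{-12}|A|$. So there are at most $10^4e^{-12}|A|\le|A|/4$ such vertices. For (c), put $A=T\cap S$. Then $\mathcal E(1_T)\ge Q_0(A,S\setminus A)\ge P_S^m(A,S\setminus A)-\eta s$, and the eigenvalue bound applies. ∎

### 4.1 Cores

Let $\operatorname{core}(T)$ be the largest $T'\subseteq T$ with $Q(x,T')\ge1/4$ for all $x\in T'$. Define
$$T^{(0)}=T,\qquad T^{(j+1)}=\{x\in T^{(j)}:Q(x,T^{(j)})\ge1/8\}.$$
These sets are monotone in $T$, and each $T^{(j)}$ contains $\operatorname{core}(T)$.

**Lemma 2.**

(a) *If $h$ is supported on $T$, then $\sum_{x\notin\operatorname{core}(T)}h(x)^2\le8\mathcal E(h)$. In particular, $\|Q_T\|\le7/8$ if $\operatorname{core}(T)=\emptyset$.*

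(b) *There is $B\subseteq S$ with $|B|\le100\eta s$ such that for all $r$ and all $T$ with $|T\cap S|\le s/100$,*
$$|T^{(r)}\cap S\setminus B|\le4^{-r}|T\cap S|.$$

(c) *There is a* depth-$r$ test *that accepts $x\in\operatorname{core}(T)$ and rejects $x\notin T^{(r)}$, with error at most $1/32$. It uses $2^{O(r)}$ steps and membership queries to $T$.*

*Proof.* (a) Order $V$ as follows. First comes $V\setminus T$. Next come the vertices of $F=T\setminus\operatorname{core}(T)$, deleted one at a time, each when its weight into the remaining set is below $1/4$. The core comes last. Summing over $x\in F$ and $y$ earlier than $x$,
$$\sum Q(x,y)h(x)^2\ge\tfrac34\sum_Fh^2,\qquad \sum Q(x,y)h(y)^2\le\tfrac14\sum_Fh^2.$$
Minkowski's inequality gives $\mathcal E(h)\ge\big(\tfrac{\sqrt3-1}2\big)^2\sum_Fh^2\ge\tfrac18\sum_Fh^2$.

(b) Start with $B_0=\{x\in S:b(x)\ge1/50\}$, of size at most $50\eta s$. Add vertices $x\in S$ with $Q_0(x,B)\ge1/50$ one at a time, while there are any. If $B_0\neq\emptyset$, the size never reaches $2|B_0|$, as that would contradict Lemma 1(b). If $B_0=\emptyset$, nothing is added.

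Now every $x\in T^{(j+1)}\cap S\setminus B$ satisfies
$$Q_0(x,T^{(j)}\cap S\setminus B)\ge\tfrac18-\tfrac2{50}\ge\tfrac1{50}.$$
Apply Lemma 1(b) $r$ times.

(c) Reject if $x\notin T$. Otherwise accept if $r=0$. If $r>0$, take 2000 independent steps from $x$ and run the depth-$(r-1)$ test on each endpoint. Accept if at least a $3/16$ fraction accept. By induction, one recursive call accepts with probability at least $7/32$ if $x\in\operatorname{core}(T)$, and at most $5/32$ if $x\in T\setminus T^{(r)}$. Hoeffding's inequality completes the induction. ∎

We always amplify this test and treat it as an oracle.

### 4.2 A small set containing most of the cluster

Put $j_0=\lceil\log_4(\tau/\delta)\rceil$ and $t_0=2\tau+2j_0$.

**Lemma 3.** *If $k$ matches $S$, there is $S_0\subseteq S$ with $|S\setminus S_0|\le(70\eta+\delta/\tau)s$ such that $Q^{t_0}(x,y)\ge1/(Lk)$ for all $x,y\in S_0$.*

*Proof.* All entries of $P_S^{m\tau}$ are at least $1/s-e^{-6\tau}\ge1/(2s)$. Let $e(x)=P(x,V\setminus S)$. Since $P(x,x)\ge1/2$, the $P$-probability of a path $(x_i)$ in $S$ is at least $\exp(-2\sum_{i<m\tau}e(x_i))$ times its $P_S$-probability.

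Let $\bar e(x,y)$ be the mean of this sum for the $P_S$-walk conditioned on its endpoints $x,y$. Jensen's inequality gives $Q^\tau(x,y)\ge e^{-2\bar e(x,y)}/(2s)$. Also $\sum_{x,y}P_S^{m\tau}(x,y)\bar e(x,y)\le\eta\tau s$, so the average of $\bar e$ is at most $2\eta\tau$.

Hence $Q^\tau(x,y)\ge e^{-1600\eta\tau}/(2s)$ for all but a $1/400$ fraction of pairs. Let $A_0$ consist of the vertices with more than $s/4$ failing partners. Then $|A_0|\le s/100$. Any two vertices of $S\setminus A_0$ have $s/2$ common good partners, so
$$Q^{2\tau}(x,y)\ge e^{-3200\eta\tau}/(8s)\qquad(x,y\in S\setminus A_0).$$

Set $A_{j+1}=\{x\in S:Q_0(x,S\setminus A_j)<1/2\}$. By Lemma 1, $|A_{j+1}|\le50\eta s+|A_j|/4\le s/100$. Thus $S_0=S\setminus A_{j_0}$ has the required size. Each $x\in S_0$ has $Q^{j_0}(x,S\setminus A_0)\ge2^{-j_0}$, and the bound follows. ∎

**Lemma 4.** *Put $\rho=1/(L^3k)$. From any vertex $z$ we can cheaply construct a random set $U_z$ with a cheap membership oracle. For any $\alpha\in[L^{-O(1)},1/2]$, a cheap sampler returns each $x\in U_z$ with probability $(1\pm\alpha)\rho$ and otherwise returns nothing. Moreover:*

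(a) *$|U_z|\le1/(2\rho)$ and $\sum_{z\in V}\mathbb E|U_z\cap S|\le s/(2\rho)$.*

(b) *If $k$ matches $S$ and $z\in S_0$, then $\Pr[S_0\subseteq U_z]\ge1/(8L)$.*

*Proof.* Let $A$ be the set of endpoints of $R$ walks of length $t_0$ from $z$. Put $\nu(x)=Q^{t_0}(x,A)/R$. We can sample from the sub-probability vector $\nu$ by walking from $A$. We can estimate $\nu(x)$ to within $\pm\frac\alpha4\max(\nu(x),\rho)$ by running $RL^{O(1)}$ walks from $x$.

Such estimates define $U_z$ with $\{\nu\ge4\rho\}\subseteq U_z\subseteq\{\nu\ge2\rho\}$. The sampler draws $x$ from $\nu$. If $x\in U_z$, it returns $x$ with probability $\rho$ divided by an estimate of $\nu(x)$.

Part (a) follows from $\nu(V)\le1$ and $\mathbb E\nu(S)\le Q^{2t_0}(z,S)$.

For (b), each vertex of $S_0$ is in $A$ with probability at least $R/(2Lk)$. So $|A\cap S_0|/R\in[0,1]$ has mean at least $1/(4L)$, and is at least $1/(8L)$ with probability at least $1/(8L)$. In that case $\nu\ge1/(8L^2k)\ge4\rho$ on $S_0$. ∎

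Unless stated otherwise, we use $\alpha=1/2$. With smaller $\alpha$, the sampler cheaply estimates sums $\sum_{x\in U_z}\sum_yQ(x,y)h(x,y)$ to within $k/L^{O(1)}$, for any cheaply computable $h$ bounded by $L^{O(1)}$.

## 5 Removing traps

**Definition 2.** A set $W$ is *$(t,\kappa,\mu)$-dispersing* if in every row of $Q_W^t$, the entries larger than $1/\kappa$ sum to at most $\mu$.

Subsets of a dispersing set are dispersing with the same parameters. The goal of this section is the following.

**Proposition 1.** *For any $\mu=L^{-O(1)}$ there is a $(3\tau,k/L^4,\mu)$-dispersing set $W$ with a cheap membership oracle. If $k\le s$, then $|S\setminus W|\le(100\eta+\mu)s$.*

The set $V$ is $(0,1,\mu/L^5)$-dispersing. Proposition 1 follows by applying the next lemma twice.

**Lemma 5.** *Let $W$ be $(t,\kappa,\mu)$-dispersing with a cheap oracle, where $t\le\tau$, $0<\kappa\le R$ and $\mu=L^{-O(1)}$. Then there is $W'\subseteq W$ with a cheap oracle that is*
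$$\left(2t+\tau,\ \frac{R\kappa}{2400(\tau+1)^2},\ 14(\tau+1)^2\mu\right)\text{-dispersing}.$$
*If $k\le s$, then $W\setminus W'$ contains at most $\mu s$ vertices of $S\setminus B$.*

*Proof.* Call $(x,y)$ *light* if $Q_W^t(x,y)\le1/\kappa$. Let $\ell$ be $Q_W^t$ with all other entries zeroed. With $j$ uniform in $\{0,\dots,\tau\}$, define
$$g=\mathbb E_jQ^{2t+j},\qquad g_W=\mathbb E_jQ_W^{2t+j},\qquad g_\ell=\mathbb E_j\,\ell Q_W^j\ell.$$
Then $g_\ell\le g_W\le g$, and the rows of $g_W-g_\ell$ sum to at most $2\mu$. Put $\sigma=400/(R\kappa)$.

**Step 1: estimates.** Run $R$ walks of length $t$ from $y$. Run $R$ walks of length $t+j$ from $z$, with an independent $j$ for each. The number of colliding pairs has mean $kg(y,z)$.

Consider only the walks that stay in $W$ and whose first $t$ steps join a light pair. Their endpoint vectors have entries at most $1/\kappa$. By Fact 1, their collision count has mean $kg_\ell(y,z)$ and variance at most $3(R/\kappa)kg_\ell(y,z)$.

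Apply Markov's inequality to the full count and Chebyshev's inequality to the restricted count. The median of repeated full counts, divided by $k$, is then a cheap oracle $\hat g$ with
$$\hat g(y,z)\le4g(y,z),\qquad g_\ell(y,z)\le\max\{2\hat g(y,z),\sigma\}.\tag{1}$$
The set $H_z=\{y:\hat g(y,z)\ge\sigma\}$ has size at most $4/\sigma\le k/100$.

**Step 2: the erasure rule.** Take $r=\lceil\log_4(32/\mu^2)\rceil$. Say that $z$ *traps* $x$ if $x\in H_z$ and the depth-$r$ test accepts $x$ for the set
$$T_{x,z}=\{y:\hat g(y,z)\ge\hat g(x,z)\}.$$
Put $\omega(x)=\sum_{z\text{ traps }x}g_W(x,z)$. We estimate $\omega(x)$ from $L^{O(1)}$ walks. This gives a cheap oracle for a set $W'$ with
$$\{x\in W:\omega(x)\le3\mu\}\subseteq W'\subseteq\{x\in W:\omega(x)\le6\mu\}.$$

**Step 3: the cluster survives.** Fix $z$, and let $T_i=\{y:\hat g(y,z)\ge2^i\sigma\}$ for $i\ge0$. A trapped $x\in T_i\setminus T_{i+1}$ lies in $T_i^{(r)}$, and has $g_\ell(x,z)\le2^{i+2}\sigma$ by (1). Lemma 2(b) gives
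$$\sum_{x\in S\setminus B:\ z\text{ traps }x}g_\ell(x,z)\le4^{-r}\sum_i2^{i+2}\sigma|T_i\cap S|\le32\cdot4^{-r}g(S,z).$$
The sum over all $z$ is at most $\mu^2s$. Each erased vertex of $S\setminus B$ contributes more than $3\mu-2\mu=\mu$ to this sum. So there are at most $\mu s$ of them.

**Step 4: walks disperse.** Let $F_z$ consist of the vertices of $H_z$ that $z$ does not trap. We claim that its core is empty. Otherwise choose $x$ in the core minimizing $\hat g(x,z)$. Then $\operatorname{core}(F_z)\subseteq T_{x,z}$, so $x\in\operatorname{core}(T_{x,z})$ and $z$ traps $x$, a contradiction. By Lemma 2(a),
$$\|Q_{F_z}\|^\tau\le(7/8)^\tau\le1/(4k)\le\sigma.$$

Consider paths $x=x_0,\dots,x_{2t+\tau}=z$ in $W'$. Call a path *irregular* if any of the following holds:

- $(x_i,x_{i+t})$ is not light for some $i\le\tau$;
- $(x_{t+\tau},z)$ is not light;
- $z$ traps $x_i$ for some $i\le\tau$.

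For fixed $x$, summed over all $z$, the irregular paths have probability at most
$$(\tau+2)\mu+(\tau+1)^2\cdot6\mu\le7(\tau+1)^2\mu.$$

Now fix $x$ and $z$, and consider a regular path. Either $x_0,\dots,x_\tau\in F_z$, or $x_i\notin H_z$ for some $i\le\tau$. Paths of the first kind have total probability at most $\sigma$. By (1), those of the second kind have total probability at most
$$\sum_{i\le\tau}\sum_{y\notin H_z}Q^i(x,y)\,(\ell Q_W^{\tau-i}\ell)(y,z)\le2(\tau+1)^2\sigma.$$
So at least half of any entry of $Q_{W'}^{2t+\tau}$ exceeding $6(\tau+1)^2\sigma$ comes from irregular paths. This proves the lemma. ∎

## 6 Proposing a cluster

In this section we construct a procedure that outputs an approximation of $S$ with probability $L^{-O(1)}$.

**Proposition 2.** *There are an absolute constant $C_1$ and a cheap procedure* Propose$(z,k)$ *that returns a cheap oracle for a set $\widehat S\subseteq U_z$. If $k$ matches $S$ and $z\in S_0$, then with probability at least $L^{-C_1}$ the output is* accurate, *meaning that $|\widehat S\triangle S|\le C_1\delta s$.*

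### 6.1 A collision embedding

Construct $U=U_z$. Take $W$ from Proposition 1 with $\mu=L^{-33}$, and put $\Omega=U\cap W$ and $D=L^{10}$. Call the sampler of $U$ a total of $D$ times, obtaining $y_1,\dots,y_D$. A void sample gives a zero coordinate below.

For each $i$ and $x$, run $R$ fresh walks of length $3\tau$ from each of $y_i$ and $x$. Let $Z_i^0(x)$ count the colliding pairs. Let $Z_i(x)$ count those in which both walks stay in $\Omega$. Define
$$\psi(x)=\begin{cases}(Z_1(x),\dots,Z_D(x))&\text{if }\sum_iZ_i^0(x)\le D/\delta,\\0&\text{otherwise.}\end{cases}$$
Then $\psi$ is supported on $U$, and $\|\psi(x)\|\le L^{11}$. It is cheap to evaluate, because we test membership in $\Omega$ only along colliding walks, and only when there are at most $D/\delta$ colliding pairs.

**Lemma 6.** *Suppose $k$ matches $S$ and $S_0\subseteq U$. With probability at least $1/2$ there is $c\in\mathbb R^D$ with $\|c\|\le1$ such that $\hat f(x)=\langle c,\psi(x)\rangle$ satisfies $\|\hat f-1_S\|^2=O(\delta s)$.*

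*Proof.* Put $\theta=\eta/\delta+1/\tau\le1/2$. Lemma 3 and Proposition 1 give $|S\setminus\Omega|=O(\theta\delta s)$, and hence $\mathcal E(1_{S\cap\Omega})=O(\theta\delta s)$.

Let $f$ be the projection of $1_{S\cap\Omega}$ onto the eigenspaces of $Q_\Omega$ with eigenvalue at least $1-\theta$. Then $\|f-1_S\|^2=O(\delta s)$. With $K=Q_\Omega^{3\tau}$, we can write $f=K^2w$, where $w$ is supported on $\Omega$ and
$$\|w\|\le e^{12\theta\tau}\sqrt s\le L\sqrt k.$$

Obtain $K_\ell$ from $K$ by zeroing the entries above $L^4/k$. Since $\Omega$ is dispersing, $K^2-K_\ell^2$ is a symmetric nonnegative matrix with row sums at most $2\mu$. Thus $\|K_\ell^2w-f\|\le2\mu L\sqrt k$.

Let $Z_i^\ell(x)$ count the pairs in $Z_i(x)$ for which neither walk corresponds to a zeroed entry. Given $y_i$, its mean is $kK_\ell^2(y_i,x)\le L^4$. By Fact 1, its second moment is at most $4L^4$ times its mean.

Let $\pi(y)\ge\rho/2$ be the probability that the sampler returns $y\in U$. Put
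$$c_i=\frac{w(y_i)}{Dk\,\pi(y_i)},\qquad f_1=\sum_ic_iZ_i^\ell.$$
The summands are independent, and
$$\mathbb Ef_1=K_\ell^2w,\qquad \mathbb E\|c\|^2\le2L^{-5},\qquad \mathbb E\|f_1-\mathbb Ef_1\|^2\le4L^4k\,\mathbb E\|c\|^2\le8\delta k.$$

It remains to handle the two kinds of vertices at which $\hat f\ne f_1$.

- The cutoff defining $\psi$ applies to at most $\delta k$ vertices in expectation, since $\mathbb E\sum_xZ_i^0(x)\le k$. At these vertices $|\hat f-1_S|\le1$.
- At most $2\mu Dk$ vertices in expectation have $Z_i\ne Z_i^\ell$ for some $i$. There $|\hat f-1_S|\le2L^{11}$ when $\|c\|\le1$. Their expected contribution to the squared error is then at most $8\mu DL^{22}k\le8\delta k$.

Markov's inequality finishes the proof. ∎

### 6.2 Reducing the dimension

Define the absolute constants
$$p=\Pr[\mathcal N(0,1)\ge5],\qquad \beta=p/16,\qquad \Lambda=32000/p,\qquad \Phi_0=1000/\beta^4.$$
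Let $\Gamma_0$ be the matrix of the quadratic form $a\mapsto\|\langle a,\psi\rangle\|^2+\Lambda\mathcal E(\langle a,\psi\rangle)$. By sampling, compute a symmetric $\Gamma$ with
$$\Gamma_0+\delta kI\preceq\Gamma\preceq\Gamma_0+3\delta kI.$$
Put $\chi(x)=\Gamma^{-1/2}\psi(x)$ and $M_T=\sum_{x\in T}\chi(x)\chi(x)^T$. Then
$$0\preceq M_T\preceq I,\qquad \mathcal E(\langle a,\chi\rangle)\le\|a\|^2/\Lambda.\tag{2}$$
For a symmetric matrix $M$, let $M_+$ denote its positive part.

**Procedure** Propose$(z,k)$. Construct $\chi$ and set $T=V$. Repeat the following for at most $J=\lceil8\beta^{-2}\ln D\rceil$ rounds, returning $\emptyset$ if the procedure has not stopped by then.

1. Compute a symmetric $\widehat M$ with $\|\widehat M-M_T\|_F\le\delta$. Put $Y=(\widehat M-\frac12I)_+$ and $\Phi=\|Y\|_F^2$.
2. If $\Phi\le\Phi_0$, let $\mathcal L$ be the span of the eigenvectors of $\widehat M$ with eigenvalue at least $3/4$. Choose $a$ uniformly in the ball of radius $5\sqrt k$ in $\mathcal L$. Return $\{x:\langle a,\chi(x)\rangle\ge1/2\}$.
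3. Otherwise put $\phi_x=Y\chi(x)$, draw a standard Gaussian vector $\xi$, and set $H=\{x:\langle\xi,\phi_x\rangle>4\|\phi_x\|\}$. Delete from $T$ the vertices accepted by the depth-$\lceil\log_2L\rceil$ test for $H$.

Each $H$ is defined directly from $\chi$. So the tests of different rounds are not nested, and the procedure is cheap.

We first record a matrix inequality.

**Lemma 7.** *Let $M$ be symmetric, with $Y=M_+$ satisfying $0\ne Y\preceq I$. If $0\preceq\Delta\preceq I$, then*
$$\|(M-\Delta)_+\|_F^2\le\|Y\|_F^2-\operatorname{tr}(Y^2\Delta)^2/\|Y\|_F^2.$$

*Proof.* Since $\Delta Y\Delta\preceq\Delta$, we have $M-\Delta\preceq Y-\Delta Y\Delta$. By monotonicity of eigenvalues, the left side is at most $\|Y-\Delta Y\Delta\|_F^2$.

Next, $\|\Delta Y\Delta\|_F^2\le\|\Delta^{1/2}Y\Delta^{1/2}\|_F^2=\operatorname{tr}(Y\Delta Y\Delta)$. Expanding the square bounds the left side by $\|Y\|_F^2-\operatorname{tr}(Y\Delta Y\Delta)$.

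In an eigenbasis of $Y$ we have $\operatorname{tr}(Y\Delta Y\Delta)\ge\sum_iY_{ii}^2\Delta_{ii}^2$. Apply Cauchy–Schwarz. ∎

**Lemma 8.** *Given the past, an execution of step 3 has both of the following properties with probability at least $0.7$: it deletes at most $s/L^2$ vertices of $S\setminus B$, and it multiplies $\sqrt\Phi$ by at most $1-\beta^2/4$.*

*Proof.* Each vertex lies in $H$ with probability less than $10^{-3}$. So $|H\cap S|\le s/100$ with probability at least $0.9$. In that case Lemma 2(b) gives the first property.

For the second, the definition of $Y$ and (2) give
$$\sum_{x\in T}\|\phi_x\|^2\ge\frac\Phi4,\qquad \sum_x\phi_x\phi_x^T\preceq Y^2\preceq I,\qquad \sum_{\{x,y\}}Q(x,y)\|\phi_x-\phi_y\|^2\le\frac\Phi\Lambda.$$
Let
$$\Sigma=\sum_{x\in T}\|\phi_x\|^2\,1\{\langle\xi,\phi_x\rangle\ge5\|\phi_x\|\}.$$
Its mean is at least $p\Phi/4$. By Gebelein's inequality [Geb41], two events determined by jointly Gaussian variables with correlation $\varrho$ have covariance at most $|\varrho|$. Using Cauchy–Schwarz,
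$$\operatorname{Var}\Sigma\le\sum_{x,y}\|\phi_x\|\|\phi_y\|\,|\langle\phi_x,\phi_y\rangle|\le\Phi\,\|Y^2\|_F\le\Phi^{3/2}.$$
Since $\Phi>\Phi_0$, we have $\Sigma\ge p\Phi/8$ with probability at least $0.9$.

The function $h(x)=\min\{\|\phi_x\|,(\langle\xi,\phi_x\rangle-4\|\phi_x\|)_+\}$ is supported on $H$, and
$$|h(x)-h(y)|\le|\langle\xi,\phi_x-\phi_y\rangle|+4\|\phi_x-\phi_y\|.$$
Thus $\mathbb E\mathcal E(h)\le25\Phi/\Lambda$. With probability at least $0.9$ we have $8\mathcal E(h)\le p\Phi/16$.

When both events hold, Lemma 2(a) gives
$$\sum_{x\in T\cap\operatorname{core}(H)}\|\phi_x\|^2\ge\sum_{x\in T}h(x)^2-8\mathcal E(h)\ge\Sigma-8\mathcal E(h)\ge\beta\Phi.$$
All these vertices are deleted. So the decrease $\Delta$ in $M_T$ satisfies $\operatorname{tr}(Y^2\Delta)\ge\beta\Phi$.

The positive part is 1-Lipschitz in the Frobenius norm. By Lemma 7, the new value of $\sqrt\Phi$ is at most
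$$\sqrt{1-\beta^2}\sqrt\Phi+2\delta\le(1-\beta^2/4)\sqrt\Phi.\qquad∎$$

*Proof of Proposition 2.* With probability at least $1/(16L)$, the events of Lemmas 4(b) and 6 hold. Initially $\Phi\le D$. So with further probability at least $0.7^J=L^{-O(1)}$, the procedure reaches $\Phi\le\Phi_0$ with
$$|S\setminus T|\le|B|+Js/L^2=O(\delta s).$$

Put $a^*=\Gamma^{1/2}c$, so that $\langle a^*,\chi\rangle=\hat f$. We have $\mathcal E(\hat f)\le2\mathcal E(1_S)+2\|\hat f-1_S\|^2=O(\delta s)$. Consequently $\|a^*\|^2\le16k$, and
$$a^{*T}(I-M_T)a^*\le\sum_{x\notin T}\hat f(x)^2+\Lambda\mathcal E(\hat f)+3\delta k=O(\delta s).$$
The matrix $(1+\delta)I-\widehat M$ is positive semidefinite, and is at least $1/4$ on $\mathcal L^\perp$. Hence $a^*$ is within distance $O(\sqrt{\delta s})$ of $\mathcal L$.

Also $\dim\mathcal L\le16\Phi_0$. So with probability at least $(\sqrt\delta/5)^{16\Phi_0}=L^{-O(1)}$, the vector $a$ is within $\sqrt{\delta k}$ of the projection of $a^*$ onto $\mathcal L$. Then (2) gives $\|\langle a,\chi\rangle-1_S\|^2=O(\delta s)$. Thresholding at $1/2$ therefore makes $O(\delta s)$ errors. ∎

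## 7 The main algorithm and its analysis

### 7.1 Locating the cluster of a vertex

We run Propose from a random vertex of $U_u$ rather than from $u$. This prevents its output from being tailored to $u$.

**Procedure** Locate$(u)$. In *stage* $i=0,1,\dots$, go through the scales $k=1,4,\dots,4^i$. At each scale do the following, with fresh randomness.

1. Make $n_k=L^{C_1+6}$ trials. In each, construct $U_u$ and call its sampler once. If it returns $z$, obtain a candidate $\widehat S$ from Propose$(z,k)$.
2. Estimate $|\widehat S|$ and $\mathcal E(1_{\widehat S})$ to within $\delta k$, for each candidate.
3. Put $r=\lceil\log_4(n_kL^3(i+1)^2)\rceil$. Say that $\widehat S$ *holds* $x$ if the depth-$r$ test for $\widehat S$ accepts $x$. Keep the candidates that hold $u$ and have estimated energy at most $(10C_1+4)\delta k$.
4. If the smallest estimated size of a kept candidate is at most $5k$, return that candidate.

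Say that a candidate *misleads* $x\in S$ if $|\widehat S\cap S|\le s/100$ and $x\in\widehat S^{(r)}$.

Put $i^*=\lfloor\log_4s\rfloor$. A run is *successful* if it returns, in stage $i^*-1$ or $i^*$, a set with $|\widehat S\triangle S|\le C_2\delta s$. Here $C_2$ is a sufficiently large absolute constant.

Any set with $|\widehat S\triangle S|=O(\delta s)$ has energy $O(\delta s)$. By Lemma 2(a), it satisfies
$$|S\setminus\operatorname{core}(\widehat S)|=O(\delta s).\tag{3}$$

**Lemma 9.** *There is $X_S\subseteq S$ of size $O(\delta s)$ such that every $u\in S\setminus X_S$ satisfies the following.*

(a) *For every $w\in V$, with probability at least $1-\delta$ no candidate generated by* Locate$(w)$ *misleads $u$.*

(b) Locate$(u)$ *is successful with probability $1-O(\delta)$. Each stage $i\ge i^*$, if reached, returns with probability $1-O(\delta)$.*

*Proof.* (a) Whatever $w$ is, a trial samples any given $z$ with probability at most $2\rho$. So it misleads $u$ with probability at most
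$$2\rho\sum_z\Pr[\mathrm{Propose}(z,k)\text{ misleads }u].$$
By Lemmas 2(b) and 4(a), the sum of this bound over $u\in S\setminus B$ is at most
$$2\rho\,4^{-r}\sum_z\mathbb E|U_z\cap S|\le4^{-r}s.$$
Summing over all trials, scales and stages gives at most $s\sum_i(i+1)^{-2}\sum_kL^{-3}\le\delta^2s$. Put into $X_S$ the set $B$ and the at most $\delta s$ vertices whose total bound exceeds $\delta$.

(b) At most two scales match $S$. Fix one, and run Propose from a uniform $z\in S_0$. Apply (3) and Markov's inequality, conditioned on the output being accurate. For all but $O(\delta s)$ vertices $u\in S$, the output is accurate and has $u$ in its core with probability at least $L^{-C_1}/2$. Add the exceptions and $S\setminus S_0$ to $X_S$.

For a remaining $u$, Lemma 4 shows that a trial at this scale keeps an accurate candidate with probability at least
$$\frac1{8L}\cdot\frac{\rho|S_0|}2\cdot\frac{L^{-C_1}}2\ge L^{-C_1-5}.$$
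So some trial does, with probability at least $1-\delta$. At scale $4^{i^*}$ an accurate candidate has estimated size at most $5k$. This proves the second claim of (b).

With probability $1-O(\delta)$, no candidate misleads $u$, and an accurate candidate is kept at every matching scale of stages $0,\dots,i^*$. Assume this.

A kept candidate at a scale $k\le s$ then has $|\widehat S\cap S|>s/100$ and energy $O(\delta s)$. Lemma 1(c) gives $|S\setminus\widehat S|=O(\delta s)$. Its size is therefore too large for it to be returned when $k<s/10$.

At a matching scale, minimality gives $|\widehat S|\le(1+O(\delta))s$ for the returned candidate. Hence the run is successful. ∎

### 7.2 Proof of Theorem 1

We restart from random vertices of the sets found, so that the exceptional set does not depend on the query.

**Algorithm** PairClassifier$(u,v)$.

1. Run Locate$(u)$ and Locate$(v)$ stage by stage until one returns, say in stage $i$. From now on, if any run is about to enter stage $i+2$, answer DIFFERENT.
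2. Finish the other run. Sample $u'$ and $v'$ from the two returned sets, by rejection from their samplers. If $L^5$ attempts do not suffice, answer DIFFERENT.
3. Answer SAME exactly when the output of Locate$(u')$ holds $v$ and the output of Locate$(v')$ holds $u$.

**The exceptional set.** For $S\in\mathcal S$, run Locate from a uniform vertex of $S$. Let $Y_S$ consist of the vertices $x$ for which, with probability more than $1/100$, the run is successful and
$$x\in(\widehat S\setminus S)\cup(S\setminus\operatorname{core}(\widehat S)).$$
By (3), $|Y_S|=O(\delta|S|)$. Let $X$ be the union over $S\in\mathcal S$ of the sets $X_S\cup Y_S$, each with the vertices of other members of $\mathcal S$ removed. Then $X$ satisfies both size bounds, with $O(\delta)$ in place of $\delta$.

**Correctness.** By symmetry, let $u\in S$, where $S$ is the smallest member containing $u$ or $v$. First consider the runs from $u$ and $u'$ without the stage limit.

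With probability $1-O(\delta)$ the first run is successful and $u'$ is found. Then each vertex is chosen as $u'$ with probability at most $4/s$, and $u'\in S\setminus X_S$ except with probability $O(\delta)$. So the second run is also successful with probability $1-O(\delta)$. There are three cases.

- *$v\in S$.* Successful runs are not affected by the stage limit. Since $v\notin Y_S$, the output of Locate$(u')$ holds $v$ except with probability $0.04+O(\delta)$. The same holds with $u$ and $v$ exchanged. So we answer SAME with probability at least $0.9$.
- *$v$ lies in no member of $\mathcal S$.* Since $v\notin Y_S$, the output of Locate$(u')$ contains $v$ with probability at most $0.04+O(\delta)$.
- *$v\in S'\ne S$.* A successful output contains $O(\delta s)\le|S'|/100$ vertices of $S'$. If it holds $v$, it misleads $v$. By Lemma 9(a) for $S'$, this has probability at most $\delta$.

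In the last two cases, stopping early also gives the correct answer DIFFERENT.

**Running time.** A run through stage $i$ takes time at most
$$t_i=m\,2^{\,i(1+O(\eta/\delta))}\big((i+1)/\delta\big)^{O(1)},$$
and $t_{i+1}/t_i$ is bounded by an absolute constant. By Lemma 9(b), Locate$(u)$ passes stage $i^*+j$ with probability at most $O(\delta)^{j+1}$. No other run goes more than one stage further. For small enough $\delta$, the expected time is therefore $O(t_{i^*})$. ∎

## 8 The lower bound

In this section we prove Theorem 2. Fix $\epsilon$ and $\delta$. Put $h=\lfloor1/(100\delta)\rfloor$ and $\theta=c'\epsilon h$, for a small absolute constant $c'$. Thus $\theta=\Theta(\epsilon/\delta)$.

The *base graph* is a union of $d$ random perfect matchings on $N\to\infty$ vertices, conditioned on the constant-probability event that it is simple. For a large constant $d$, it has conductance at least $1/4$ with probability $1-o(1)$ [Fri08].

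To form an $h$-lift, replace each base vertex $x$ by a fiber of $h$ vertices, and each base edge by a bijection between fibers. We compare two distributions.

- **Null.** The bijections are independent and uniform.
- **Planted.** Each fiber has a uniform special vertex. Each base edge is independently *clean* with probability $1-\theta$. Its bijection is uniform, subject on clean edges to matching the special vertices.

**Lemma 10.** *There are absolute constants $d,\varphi$ such that the following hold with probability $1-o(1)$. In the null lift, $V$ is a $(\varphi,0)$-cluster. In the planted lift, there is a $(\varphi,\epsilon)$-cluster consisting of all but an $O(\theta/h)$ fraction of the non-special vertices.*

*Proof.* We first show that a uniform $h$-lift has conductance at least an absolute $\varphi_0>0$. Let $0<|A|\le hN/2$. Let $a_x$ be the number of its vertices over $x$, and let $a$ be an integer median of the $a_x$. The cut of $A$ has size at least
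$$\sum_{xy}|a_x-a_y|\ge\frac d4\sum_x|a_x-a|,$$
where the left sum is over base edges. So we may assume $\sum_x|a_x-a|<|A|/1000$.

Then $1\le a\le0.501h$. At least $dN/4$ base edges join fibers with $a_x,a_y\in[0.9a,1.1a]$. Orient these edges. They carry at least $0.9a\cdot dN/4$ lifted edges starting in $A$, and each lands in $A$ with probability at most $1.1a/h<0.56$.

The Chernoff bound applies also to sampling without replacement [Hoe63]. So $90\%$ of these edges land in $A$ with probability at most $(a/(eh))^{\Omega(adN)}$. There are at most $(eh/a)^{1.01aN}$ sets with this value of $a$. For large $d$, a union bound proves the claim.

In the planted lift, the non-special vertices induce a uniform $(h-1)$-lift with one edge deleted for some of the unclean base edges. With probability $1-o(1)$, at most $\theta dN$ edges are deleted.

Repeatedly prune any set of at most half the remaining vertices that has conductance below $\varphi_0/4$ within the remainder. In the full $(h-1)$-lift, the pruned set $A$ has boundary at most $\varphi_0d|A|/4+\theta dN$. By expansion, $|A|\le3\theta N/\varphi_0$ as long as $A$ contains at most $3/5$ of the vertices. By induction this holds throughout, since one step removes at most half.

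The remainder has inner conductance at least $\varphi_0/4$. Its outer conductance is $O(\theta/h)\le\epsilon$. ∎

**Lemma 11.** *Let $c''=1/(200\ln d)$. An algorithm making $q=N^{1/2+c''\theta}$ queries distinguishes the two distributions with advantage $o(1)$.*

*Proof.* Let a query reveal a base edge together with its whole bijection, and fix the algorithm's coins. Let $F$ be the set of revealed base edges.

For a fixed edge set whose clean edges form a forest, the planted bijections are independent and uniform. This is seen by exposing special vertices outward from the root of each tree. So for every base graph, the planted probability of a transcript is at least its null probability times the probability that $F$ has no clean cycle.

It therefore suffices to run the algorithm under the null distribution, mark edges of $F$ clean independently afterwards, and show that a clean cycle has probability $o(1)$. We may drop the conditioning on simplicity, which costs a constant factor.

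Each new query returns a uniform vertex among at least $N/2$ possibilities. Call its edge *closing* if that vertex already touches a revealed edge. The expected number of closing edges is at most $4q^2/N$.

Put $\gamma=\lfloor\frac15\log_dN\rfloor$. A cycle of length at most $\gamma$ is revealed with probability at most $2qd^\gamma/N=o(1)$. So with probability $1-o(1)$, $F$ has girth greater than $\gamma$, and the set $Z$ of endpoints of closing edges has size at most $2N^{3c''\theta}$.

The non-closing edges form a forest. Every cycle in $F$ contains one of the following:

- a path in this forest between two vertices of $Z$, of length at least $\gamma/4$;
- a path between two vertices of $Z$ whose length is in $[\gamma/4,\gamma/2]$.

Indeed, if the first fails, consecutive vertices of $Z$ on the cycle are less than $\gamma/4$ apart. Each type of path is determined by its endpoints, the second because of the girth. A clean cycle therefore has probability at most $2|Z|^2e^{-\theta\gamma/4}=o(1)$. ∎

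*Proof of Theorem 2.* Suppose a classifier uses fewer than $s^{1/2+c\epsilon/\delta}$ queries in expectation for all large $s$. Truncate its runs and take a majority to reduce its error probability to $\delta$. For small $c$ and large $N$, it still uses at most $q$ queries.

Run it on two uniform vertices. In the null lift it answers DIFFERENT with probability at most $3\delta+o(1)$.

In the planted lift, $u\in S\setminus X$ with probability at least $1/2$. Independently, $v\notin S\cup X$ with probability at least $1/h-\delta\ge99\delta$. So it answers DIFFERENT with probability at least $40\delta-o(1)$. This contradicts Lemma 11. ∎

## References

- [ACL06] R. Andersen, F. Chung, K. Lang. Local graph partitioning using PageRank vectors. FOCS 2006.
- [CKKMP18] A. Chiplunkar, M. Kapralov, S. Khanna, A. Mousavifar, Y. Peres. Testing graph clusterability: algorithms and lower bounds. FOCS 2018.
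- [CPS15] A. Czumaj, P. Peng, C. Sohler. Testing cluster structure of graphs. STOC 2015.
- [Fri08] J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. Memoirs of the AMS, 2008.
- [Geb41] H. Gebelein. Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. ZAMM, 1941.
- [GKLMS21] G. Gluch, M. Kapralov, S. Lattanzi, A. Mousavifar, C. Sohler. Spectral clustering oracles in sublinear time. SODA 2021.
- [Hay06] T. Hayes. A simple condition implying rapid mixing of single-site dynamics on spin systems. FOCS 2006.
- [Hoe63] W. Hoeffding. Probability inequalities for sums of bounded random variables. JASA, 1963.
- [KK26] M. Kapralov, E. Kochetkova. Sublinear time clustering: taming random walks in arbitrary noise. arXiv:2612.37239.
- [KKW26] M. Kapralov, E. Kochetkova, W. Wrzos-Kaminska. Spectral clustering in birthday paradox time. arXiv:2601.05883.
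- [KPS13] S. Kale, Y. Peres, C. Seshadhri. Noise tolerance of expanders and sublinear expansion reconstruction. SIAM Journal on Computing, 2013.
- [LNNT16] K. G. Larsen, J. Nelson, H. L. Nguyen, M. Thorup. Heavy hitters via cluster-preserving clustering. FOCS 2016.
- [LRTV12] A. Louis, P. Raghavendra, P. Tetali, S. Vempala. Many sparse cuts via higher eigenvalues. STOC 2012.
- [Pen20] P. Peng. Robust clustering oracle and local reconstructor of cluster structure of graphs. SODA 2020.
- [PS26] P. Peng, R. Shen. Testing for a large induced expander: sublinear algorithms and query lower bounds. arXiv:2611.04766.
- [PW20] Y. Polyanskiy, Y. Wu. Application of the information-percolation method to reconstruction problems on graphs. Mathematical Statistics and Learning, 2020.
- [SW19] T. Saranurak, D. Wang. Expander decomposition and pruning: faster, stronger, and simpler. SODA 2019.
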